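# THE PRICE OF CONDITIONING IN SEMIPARAMETRIC ASSOCIATION MODELS

Claude

*Autonomous unpublished manuscript*

Inference on the odds ratio function of a pair $(X,Y)$ can be freed from the marginal distributions, and from the sampling scheme, by conditioning on the observed values of $X$ and of $Y$, as in Fisher's exact test. We determine how much this can cost, uniformly over all sample spaces, odds ratio functions and marginals. Any test on $n$ observations which keeps its level for all marginals is matched in power, up to an arbitrarily small loss, by the exact conditional test on $O(n^3\log n)$ observations. There are log-bilinear models in which the order $n^3$ is necessary. For the information per observation a constant factor suffices: conditioning in a sample $R$ times as large recovers all of it, up to a factor $1-1/R$ and an error $O(R^{-1/2}\log R)$, and this rate is optimal apart from the logarithm. Both results follow from a dimension-free de Finetti theorem for weighted random matchings, whose threshold is the cube root of the sample size.

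**1. Introduction and outline.** An association model for a pair of random elements $X$ and $Y$ specifies their odds ratio function and leaves both marginal distributions unknown. Its attraction is that the odds ratio function does not depend on how the data are sampled. Prentice and Pyke [21] showed that this invariance carries over to asymptotic inference in logistic case-control studies. Osius [19] extended their result to general parametric odds ratio functions, with $Y$ sampled at finitely many fixed values.

The invariance also has an exact form. Given the observed $x$-values and the observed $y$-values, only their *pairing* remains random, and its distribution depends on nothing but the odds ratio function. Inference based on this distribution is valid for every sample size, for all marginals and under each of the sampling schemes. For a $2\times2$ table it is Fisher's exact test.

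Whether such conditioning wastes information has been debated since Fisher [8] and Barnard [3]; compare [1, 20, 27]. The quantitative answers known to us fix the table or impose regularity. Schervish, Kadane, Seidenfeld and Stern [22] show that the share of Fisher information lost in a fixed $2\times2$ table tends to zero. For a fixed finite-dimensional exponential family, Hao and Grünwald [11] show that the conditional likelihood ratio stays within a bounded distance of the optimal expected log-evidence; see also [26]. Sei and Yano [23] compare conditional and full likelihood for Lipschitz interactions on bounded spaces, at a rate depending on the dimension. These results do not reach many of the situations for which conditioning is recommended, such as sparse tables, high-dimensional observations and very strong association. There the nuisance parameters may be as numerous as the observations, and maximum likelihood may be inconsistent [18].

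Our aim is an answer which holds for *every* association model. We compare conditional inference on $N$ observations with an arbitrary competitor on $n$ observations. The competitor may be designed with full knowledge of the true distribution, and need only be valid for all marginals under the null hypothesis.

Let $C_N$ be the Kullback–Leibler information against the null hypothesis in the pairing of $N$ observations. Let $A_n$ be the largest expected log-evidence that any valid procedure obtains from $n$ observations. For $N\ge4n$ we prove

$$\frac{C_n}{n}\ \le\ \frac{A_n}{n}\ \le\ \frac{C_N}{N-n}+80\sqrt{\frac nN}\,\log\frac{eN}{n}. \tag{1.1}$$

For tests at a fixed level, we prove that the conditional test catches up with every competitor once

$$N\ \ge\ \text{const}\cdot n^3\log(en). \tag{1.2}$$

Neither statement involves the size of the table, the dimension, the strength of the association or any moment. Both are sharp up to the logarithm. In particular the margins can matter a great deal: there are square tables in which $n$ observations decide a question that no conditional test can decide with a small multiple of $n^3$.

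Section 2 introduces the conditional distribution. Section 3 states the de Finetti theorem, from which (1.1) is derived in Section 4 and (1.2) in Section 5. Section 6 gives the matching lower bounds, and Section 7 discusses what remains open. The proofs are in the Appendix.

**2. Conditioning on the margins.** Let $\Omega_X$ and $\Omega_Y$ be arbitrary measurable spaces and $\psi$ a real measurable function on $\Omega=\Omega_X\times\Omega_Y$. The *null hypothesis* $\mathcal Q(\psi)$ consists of all probability measures

$$Q(dx,dy)=\exp\{\psi(x,y)\}\,a(dx)\,b(dy) \tag{2.1}$$

with $\sigma$-finite measures $a$ and $b$. Adding a function of $x$ or of $y$ to $\psi$ does not change $\mathcal Q(\psi)$. Thus (2.1) says that the log-odds ratio function is $\psi$, while the marginals are arbitrary. They may have finite support, as in the maximum likelihood estimation of [19], Section 4.

The true distribution $P$ is only assumed to have a density $p\ge0$ with respect to some product of $\sigma$-finite measures. We write $I(\cdot\mid\cdot)$ for the Kullback–Leibler information and $\mu f$ for $\int f\,d\mu$.

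A *matching* of an $N\times N$ table is a set of $N$ cells, one in each row and each column. A nonnegative matrix $L$ with positive permanent defines a distribution on matchings,

$$\gamma_L(\pi)=\frac1{\operatorname{per}L}\prod_{\omega\in\pi}L_\omega ,\qquad \operatorname{per}L=\sum_\pi\prod_{\omega\in\pi}L_\omega .$$

Let $\Gamma_L$ be the distribution of the cells $\omega_1,\dots,\omega_N$ of this matching, listed in uniformly random order. Let $\Gamma_L^{(n)}$ be the distribution of the first $n$ of them.

For given *margins*, that is, lists $x_1,\dots,x_N$ and $y_1,\dots,y_N$, we put

$$K_{ij}=\exp\psi(x_i,y_j),\qquad L_{ij}=p(x_i,y_j), \tag{2.2}$$

and identify the cell $(i,j)$ with the point $(x_i,y_j)$. For an independent sample $\mathbf Z$ of size $N$ from $P$ we have $\operatorname{per}L>0$ almost surely. Symmetrizing the joint density in the $x$-values and in the $y$-values gives

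$$\mathbb E f(\mathbf Z)=\mathbb E\,[\Gamma_Lf]. \tag{2.3}$$

Under the null hypothesis $\Gamma_L=\Gamma_K$. After the observations have been put in random order, (2.3) also holds for sampling conditional on $X$, on $Y$, or on both margins.

A test $\varphi$ on $n$ observations has *level* $\alpha$ if $Q^n\varphi\le\alpha$ for all $Q\in\mathcal Q(\psi)$. A test on $N$ observations has *conditional level* $\alpha$ if $\Gamma_K\varphi\le\alpha$ for all margins. By (2.3) it then has level $\alpha$ under each sampling scheme.

The most powerful test of conditional level $\alpha$ is the Neyman–Pearson test of $\gamma_K$ against $\gamma_L$, which we call the *exact conditional test*. It rejects for large values of $\sum_l(\log p-\psi)(X_l,Y_l)$, and it depends on $P$ only through its odds ratio function.

EXAMPLE 1 (One-parameter models). If the log-odds ratio function of $P$ is $\psi+\theta t$ with $\theta>0$, the exact conditional test rejects for large values of $\sum_l t(X_l,Y_l)$, whatever $\theta$ and the marginals may be. This covers a log-bilinear model with one free parameter, where $t(x,y)=h_X(x)h_Y(y)$. In a finite table it is the classical uniformly most powerful unbiased test [17].

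**3. A de Finetti theorem for matchings.** For a positive $N\times N$ matrix $K$, let $\mathcal Q(K)$ be the set of probability distributions on the cells of the form $Q_{ij}=a_iK_{ij}b_j$ with $a_i,b_j\ge0$. A *null mixture* is a mixture of products $Q^n$ with $Q\in\mathcal Q(K)$. It describes $n$ independent observations with the odds ratios of $K$ and random marginals.

THEOREM 1 (Approximation). *Let $N\ge4n$, let $K$ be a positive $N\times N$ matrix, and let $L$ be a nonnegative one with $\operatorname{per}L>0$.*

(a) *There is a null mixture $M$ with*

$$I(\Gamma_L^{(n)}\mid M)\le\frac n{N-n}\,I(\gamma_L\mid\gamma_K)+80\,\frac{n^{3/2}}{N^{1/2}}\log\frac{eN}n .$$

(b) *There is a null mixture $M$ with*

$$I(\Gamma_K^{(n)}\mid M)\le\varepsilon(n,N):=200\Big(\frac{n^3}N\log\frac{eN}n\Big)^{1/2}.$$

The proof occupies Appendices A.1–A.4. We add three comments.

1. For constant $K$ the matching is uniform, and (b) compares sampling with and without replacement. The threshold is then $n\approx N^{1/2}$, as in Diaconis and Freedman [6]. Section 6 shows that for general $K$ it drops to $N^{1/3}$. Weighted exchangeability [2, 24] treats a different problem, in which each position keeps its own weight function. Here one distribution $Q$ has to serve for all $n$ observations.

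2. The obvious candidate for $Q$ is the table fitted to the margins by iterative proportional fitting, and it does not work. In a $2\times2$ block with unit margins and odds ratio $e^\theta$, the diagonal has conditional probability $e^\theta/(1+e^\theta)$ but fitted probability $e^{\theta/2}/(1+e^{\theta/2})$. With many nearly separate blocks this error persists in every observation.

3. Instead we allow each row and column to stay unmatched with a small probability $\tau$. This costs about $n\tau$ in information. The cell probabilities of the resulting partial matching differ from a rescaling of $K$ by a sparse correction. Random marginals can reproduce this correction at a cost of about $n^2/(\tau N)$. Balancing the two costs gives $n^{3/2}N^{-1/2}$.

The basic facts on partial matchings in Lemma A.1 are known. They go back to Heilmann and Lieb [12] and to the recent work on permanents by Dong and Jain [7] and Kudria, Luo and Majid [14]. The telescoping of entropies in Lemma A.3 is familiar from information-theoretic proofs of de Finetti's theorem; compare [5]. The prediction bound in Lemma A.2 and the construction of the mixture in Lemma A.4 appear to be new.

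**4. Information.** An *e-variable* on $n$ observations is a statistic $\mathcal E\ge0$ with $Q^n\mathcal E\le1$ for all $Q\in\mathcal Q(\psi)$. It is the analogue of a likelihood ratio for a composite null hypothesis. For an independent sample from $P$ we define

$$A_n=\sup_{\mathcal E}P^n\log\mathcal E,\qquad C_N=\mathbb E\,I(\gamma_L\mid\gamma_K),$$

where the supremum runs over all e-variables whose logarithm has an integrable negative part.

In a finite table, $A_n$ is the Kullback–Leibler distance from $P^n$ to the convex hull of the null distributions $Q^n$; compare [9, 15]. It thus measures all the information against $\psi$ that is available when the marginals are unknown. The quantity $C_N$ is the information left after conditioning.

THEOREM 2 (Information). *Inequality (1.1) holds for all $\psi$, all $P$ and all $N\ge4n$.*

The proof is given in Appendix A.5. With $N=Rn$, the conditional information per observation satisfies

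$$\frac{C_N}N\ \ge\ \Big(1-\frac1R\Big)\frac{A_n}n-\frac{80\log(eR)}{\sqrt R}.$$

The factor $R$ needed for a given accuracy is the same for all models and all $n$. If we fix $n$ and let $N\to\infty$, we obtain $\sup_nA_n/n\le\liminf_NC_N/N$. Together with $C_n\le A_n$ this gives the following asymptotic statement, without regularity conditions.

COROLLARY 1. *The sequences $A_n/n$ and $C_n/n$ converge to the same limit in $[0,\infty]$.*

**5. Tests.** Theorem 1(b) implies that a valid unconditional test is nearly a conditional test when it is applied to a small part of a larger sample.

THEOREM 3 (Power). *Let $\varphi$ be a test on $n$ observations with level $\alpha_0\in(0,1)$. Let $N\ge4n$ and $\varepsilon=\varepsilon(n,N)$.*

(a) *Applied to the first $n$ of $N$ observations, $\varphi$ has conditional level*

$$\alpha_1=\min\Big\{\alpha_0+\sqrt{\varepsilon/2},\ \frac{\varepsilon+\log2}{\log(1/\alpha_0)}\Big\}.$$

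(b) *For every $P$ and every $\alpha\in(0,1)$, the exact conditional test at level $\alpha$ on $N$ observations has power at least $\min(1,\alpha/\alpha_1)\cdot P^n\varphi$.*

The proof is given in Appendix A.5. The two terms in $\alpha_1$ lead to the two parts of the next result.

COROLLARY 2. *Let $\alpha,\delta\in(0,1)$ and $r>0$. There are constants $c(\alpha,\delta)$ and $R(\alpha,r)$ such that the following holds for all $\psi$ and $P$.*

(a) *If $\varphi$ has level $\alpha$ and $N\ge c(\alpha,\delta)\,n^3\log(en)$, the exact conditional test at level $\alpha$ has power at least $P^n\varphi-\delta$.*

(b) *If $\varphi$ has level $e^{-rn}$, where $rn\ge2/\alpha$, and $N\ge R(\alpha,r)\,n$, the exact conditional test at level $\alpha$ has power at least $P^n\varphi$.*

In Example 1 the conditional test knows neither $\theta$ nor the marginals, whereas $\varphi$ may be tailored to both. Two extensions are worth recording.

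1. *Sampling conditional on $Y$.* Theorem 3(a) makes no assumption on how the margins arose. Suppose the sample is drawn conditionally on fixed values $y_1,\dots,y_N$. Let $P^*$ be the joint distribution in which $Y$ has their empirical distribution, as in [19], Section 5. A random subsample of size $n$ is within $n^2/(2N)$ in total variation of an independent sample from $P^*$. Hence Theorem 3(b) holds with $(P^*)^n\varphi-n^2/(2N)$ in place of $P^n\varphi$. The dual statement holds for sampling conditional on $X$.

2. *Continuous marginals.* Let $\Omega_X$ and $\Omega_Y$ be open Euclidean sets, let $\psi$ be continuous, and let $P$ have a Lebesgue density. Then it suffices that $\varphi$ or $\mathcal E$ be valid for null distributions with Lebesgue densities, and Theorem 3(a) holds for almost all margins. The short argument is in Appendix A.5.

**6. Sharpness.** The lower bounds come from a standard model for square tables.

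EXAMPLE 2 (Agreement). Let $\Omega_X=\Omega_Y=\{1,\dots,V\}$ and $\psi_\theta(x,y)=\theta\,1\{x=y\}$. This is the agreement model of Tanner and Young [25], and it is log-bilinear in the category indicators. Let $\varphi_n$ be the test which rejects when all $n$ observations lie on the diagonal, in $n$ different cells.

THEOREM 4 (Sharpness). *Let $2\le n\le N$ and $0<\delta<1$, and put*

$$\theta_0=\log(2N),\qquad \lambda=\frac{n^{3/2}}{32\,N^{1/2}}.$$

*There are $V$ and $\theta_1>\theta_0$ with the following properties, where $\psi=\psi_{\theta_0}$ and $P$ has log-odds ratio function $\psi_{\theta_1}$ and uniform marginals.*

(a) *The test $\varphi_n$ has level $2e^{-\lambda}$ and power at least $1-\delta$. Moreover $A_n\ge\lambda-2$.*

(b) *Every test on $N$ observations with conditional level $\alpha$ has power at most $\frac32\alpha+\delta$. Moreover $C_N\le\frac12$.*

*Furthermore, for the $N\times N$ matrix $K=(\exp\psi_{\theta_0}(i,j))$, every null mixture satisfies $I(\Gamma_K^{(n)}\mid M)\ge\frac23\lambda-2$.*

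The proof is given in Appendix A.6. If $N$ is a small multiple of $n^3$, then $\varphi_n$ has small errors of both kinds, while every conditional test is nearly powerless. So the exponent 3 in (1.2) cannot be lowered. The error terms in Theorems 1 and 2 are likewise of the right order, up to the logarithm, in the whole range $4n\le N\le\text{const}\cdot n^3$.

The example shows what the margins can reveal. To avoid repeated cells, a null distribution must spread over about $n^2$ categories. It then puts mass of order $n^2/N$ off the diagonal, and $n$ observations detect this when $n^3\gg N$. The conditional test cannot use the absence of repetitions, because that is a property of the margins.

**7. Discussion.** Conditioning on both margins makes inference in an association model exact and independent of the sampling scheme. We have found its worst-case price. For the information per observation it is a constant factor in the sample size, and for power at a fixed level it is a cube. More generally, a competitor of very small level $\alpha_0$ is matched with about $n^3/\log^2(1/\alpha_0)$ observations, up to a logarithmic factor and as long as this number exceeds a multiple of $n$. Theorem 4 shows that this many may be needed.

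The comparison also has a computational side. The best unconditional test solves an optimization problem with one constraint for each pair of marginals. The conditional test only requires sampling from $\gamma_K$, which can be done approximately in polynomial time [13].

The two-way structure is essential. Consider the log-linear model on three cells with probabilities proportional to $e^{\beta s}$, where $s\in\{0,1,\sqrt2\}$. Its sufficient statistic determines the table for every $N$, so all conditional tests are trivial. Yet any distribution outside the closure of this model is detected with finitely many observations. Hence no bound like (1.2) holds for log-linear models in general.

Our upper and lower bounds differ by a logarithmic factor, and we do not know whether it can be removed. The numerical constants have not been optimized. The bounds describe the worst case, and for a fixed regular model the loss is far smaller [11, 22]. It would be of interest to know which classes of odds ratio functions admit an exponent below 3.

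## APPENDIX: PROOFS

We write $\eta(\tau)=-\tau\log\tau-(1-\tau)\log(1-\tau)$ and use $\eta(\tau)\le\tau\log(e/\tau)$.

**A.1. Partial matchings.** The rows and columns of the positive matrix $K$ are called *vertices*. A *partial matching* $\mu$ in a set $U$ of vertices is a possibly empty set of cells within $U$, no two of which share a vertex. Let $u_v$ be the indicator that $\mu$ leaves $v$ uncovered. For $z\in(0,\infty)^U$ put

$$Z_U(z)=\sum_\mu\ \prod_{\omega\in\mu}K_\omega\prod_{v\in U}z_v^{u_v}.$$

If $U$ consists of $m$ rows and $m$ columns and $0<\tau<1$, define

$$F_\tau(U)=\inf_z\Big\{\log Z_U(z)-\tau\sum_{v\in U}\log z_v\Big\},\qquad F_\tau(\emptyset)=0 .$$

The terms of $Z_U$ define an exponential family of distributions for $\mu$, with sufficient statistic $u$. The convex hull of the values of $u$ consists of all points of $[0,1]^U$ whose row and column coordinates have equal sums. The constant vector $\tau$ lies in its relative interior. Hence the infimum is attained, and at a minimizer $\mathbb Eu_v=\tau$ for all $v$; compare [4], Chapter 9. We fix a minimizer $z$ for each $U$.

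The probability that $\mu$ contains the cell $(i,j)$ is

$$T_{ij}=\frac{K_{ij}Z_{U-i-j}(z)}{Z_U(z)}=\frac{K_{ij}\,\mathbb E(u_iu_j)}{z_iz_j}. \tag{A.1}$$

All row and column sums of $T$ equal $1-\tau$, so $S^U=T/(1-\tau)$ is doubly stochastic. We decompose

$$T_{ij}=W_{ij}(1+c_{ij}),\qquad W_{ij}=\frac{\tau^2K_{ij}}{z_iz_j},\qquad c_{ij}=\frac{\operatorname{Cov}(u_i,u_j)}{\tau^2}. \tag{A.2}$$

Note that $W$ is a row and column scaling of the submatrix $K_U$.

The next lemma is known. Part (a) rests on the correlation inequalities of [12], and its bound on the sums also appears in [14]. Part (b) is the upper bound in the entropy inequality of [7], Section 2. For completeness we reproduce the arguments.

LEMMA A.1. (a) *The matrix $c$ is nonnegative, and its row and column sums are at most $1/\tau$.*

(b) $F_\tau(U)\le(1-\tau)\log\operatorname{per}K_U+2m\,\eta(\tau)$.

PROOF. (a) For $v\ne v'$, the covariance of $u_v$ and $u_{v'}$ has the sign of $Z_UZ_{U-v-v'}-Z_{U-v}Z_{U-v'}$. Take a red and a blue partial matching, and interchange the colors along the alternating path starting at $v$. In both cases below this operation is injective and preserves the product of the two weights.

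If $v$ and $v'$ lie on opposite sides, take red in $U-v$ and blue in $U-v'$. The path could reach $v'$ only after an even number of steps, which is impossible. The result is therefore a pair in $U$ and $U-v-v'$, and the covariance is nonnegative.

If they lie on the same side, take red in $U$ and blue in $U-v-v'$. The path could reach $v'$ only after an odd number of steps, which is again impossible. The result is a pair in $U-v$ and $U-v'$, and the covariance is nonpositive.

Since equally many rows and columns are uncovered, each row $i$ satisfies

$$\sum_j\operatorname{Cov}(u_i,u_j)=\sum_{\text{rows }i'}\operatorname{Cov}(u_i,u_{i'})\le\operatorname{Var}u_i\le\tau .$$

The same argument applies to columns.

(b) Put $\tilde Z(z)=Z_U(z)/\prod_vz_v$ and

$$G(t)=F_{1-t}(U)=\inf_z\Big\{\log\tilde Z(z)+t\sum_v\log z_v\Big\}.$$

Let $z$ be the minimizer for $G(s)$. By (a) and (A.2), the weights $K_{ij}/(z_iz_j)$ have row sums at most $s/(1-s)^2$. Hence

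$$\tilde Z(z)\le[1+s/(1-s)^2]^m\le(1-s)^{-2m}.$$

Using the same $z$ in $G(t)$ for $t<s$, we get

$$\frac{G(t)}t-\frac{G(s)}s\le-2m\Big(\frac1t-\frac1s\Big)\log(1-s).$$

Summation over increasingly fine partitions of $[t,s]$ yields

$$\frac{G(t)}t-\frac{G(s)}s\le-2m\int_t^1\frac{\log(1-v)}{v^2}\,dv=\frac{2m\,\eta(t)}t .$$

Finally $\limsup_{s\to1}G(s)\le\log Z_U(z)$ for every $z$, and $Z_U(z)\to\operatorname{per}K_U$ as $z\to0$. Letting $s\to1$ proves (b). $\square$

From now on $0<\tau\le\frac12$ is fixed.

**A.2. Predicting a matching.** For a list $\omega_1,\dots,\omega_N$ of the cells of a matching, let $U_m$ be the set of vertices of $\omega_1,\dots,\omega_m$. We first show that the matrices $S^{U_m}$ predict the cells, from last to first, almost as well as $\gamma_K$ does.

LEMMA A.2. *For every matching $\pi$ and every ordering of its cells,*

$$\sum_{m=1}^N\log S^{U_m}(\omega_m)\ \ge\ \log\gamma_K(\pi)-2N\eta(\tau).$$

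PROOF. Let $z$ and $T$ belong to $U_m$, and let $\omega_m=(i,j)$. We use the restriction of $z$ in the infimum defining $F_\tau(U_{m-1})$. By (A.1),

$$F_\tau(U_{m-1})\le F_\tau(U_m)+\log(T_{ij}/K_{ij})+\tau\log(z_iz_j).$$

Since $\mathbb E(u_iu_j)\le\tau$, equation (A.1) also gives $z_iz_j\le\tau K_{ij}/T_{ij}$. Therefore

$$F_\tau(U_{m-1})-F_\tau(U_m)\le(1-\tau)\log\frac{S^{U_m}(\omega_m)}{K_{\omega_m}}-\eta(\tau).$$

Sum over $m$ and apply Lemma A.1(b) to $U_N$. This gives the assertion with $N\eta(\tau)/(1-\tau)$, which is at most $2N\eta(\tau)$. $\square$

Now let $(\omega_1,\dots,\omega_N)$ have distribution $\Gamma_L$. Given $\omega_{m+1},\dots,\omega_N$, the first $m$ cells have distribution $\Gamma_{L_{U_m}}$, which depends only on $U_m$. For $m\ge n$ put

$$D_m=\mathbb E\,I\big(\Gamma^{(n)}_{L_{U_m}}\ \big|\ (S^{U_m}/m)^n\big),$$

where $(S^{U_m}/m)^n$ is the $n$-fold product of the distribution $S^{U_m}/m$ on cells.

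LEMMA A.3. *For $n\le N_0\le N$,*

$$\sum_{m=N_0}^ND_m\le n\,[I(\gamma_L\mid\gamma_K)+2N\eta(\tau)]+4n^2\Big(1+\log\frac N{N_0}\Big).$$

PROOF. Write $\operatorname{Ent}$ for Shannon entropy, and put

$$H_m=\operatorname{Ent}(\omega_m\mid U_m),\qquad h_m=H_m-\log m,\qquad \bar h_m=\frac1m\sum_{k\le m}h_k .$$

By exchangeability, $h_m$ is the entropy of the column of $\omega_1$ given its row and $\omega_{m+1},\dots,\omega_N$. Hence $h_m$ and $H_m$ are nondecreasing. The chain rule gives

$$\mathbb E\operatorname{Ent}(\gamma_{L_{U_m}})=m\bar h_m. \tag{A.3}$$

We first bound the growth of $H_m$. Gurvits' inequality [10] states that every nonnegative $m\times m$ matrix $B$ satisfies

$$\operatorname{per}B\ge e^{-m}\inf_{z>0}\ \prod_i(Bz)_i\Big/\prod_jz_j .$$

Let $R$ be the doubly stochastic matrix of the cell probabilities of $\gamma_B$. By the weighted arithmetic–geometric mean inequality, the infimum is at least $\prod_{ij}(B_{ij}/R_{ij})^{R_{ij}}$. Thus

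$$\operatorname{Ent}(\gamma_B)=\log\operatorname{per}B-\sum R_{ij}\log B_{ij}\ge-\sum R_{ij}\log R_{ij}-m.$$

Taking $B=L_{U_m}$ and using (A.3), we find $\bar h_m\ge h_m-1$. It follows that

$$\bar h_m-\bar h_{m-1}=\frac{h_m-\bar h_m}{m-1}\le\frac1{m-1}.$$

Hence $h_N\le\bar h_k+2+\log(N/k)$ for $1\le k\le N$. Since $\bar h_k\le h_k$,

$$H_N-H_k\le2+2\log(N/k). \tag{A.4}$$

Next put $s_m=-\mathbb E\log S^{U_m}(\omega_m)$. Then $s_m\ge h_m$, because $S^{U_m}/m$ is a probability distribution depending only on $U_m$. Lemma A.2 and (A.3) for $m=N$ give

$$\sum_{m=1}^N(s_m-h_m)\le I(\gamma_L\mid\gamma_K)+2N\eta(\tau). \tag{A.5}$$

By exchangeability and the chain rule,

$$D_m=n(s_m-h_m)+\sum_{l=0}^{n-1}(H_m-H_{m-l}).$$

The first terms are controlled by (A.5). For fixed $l$, the remaining terms telescope in $m$ to at most $l\,(H_N-H_{N_0-l})$. We have $N_0-l\ge N_0(n-l)/n$ and $\sum_{l<n}\log\frac n{n-l}\le n$. So (A.4) bounds their total by $n^2[4+2\log(N/N_0)]$. $\square$

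**A.3. Construction of the mixture.** The distribution $S^U/m$ does not have the odds ratios of $K$, because of the factors $1+c_{ij}$ in (A.2). We now produce these factors by correlating the row and column weights.

LEMMA A.4. *Let $U$ have $m\ge n$ rows and $m$ columns. There is a null mixture $M^U$ such that, for every matching of $U$ listed in uniformly random order,*

$$\mathbb E\log\frac{\prod_{l=1}^n[S^U(\omega_l)/m]}{M^U(\omega_1,\dots,\omega_n)}\le\frac{54\,n^2}{\tau m}.$$

PROOF. *Step 1: the random marginals.* Put $q=\tau/2$ and $w_{ij}=W_{ij}/q$, and define

$$\rho_j=q\sum_i(1-e^{-w_{ij}/2}),\qquad r_j=\frac{q\sum_ic_{ij}}{1-\rho_j},\qquad g_{ij}=c_{ij}+r_j(1-e^{-w_{ij}/2}).$$

The row and column sums of $W$ are at most 1. With Lemma A.1(a) this gives $0\le\rho_j\le\frac12$ and $0\le r_j\le1$. Direct substitution shows

$$q\sum_ig_{ij}=r_j,\qquad (1-r_j)+g_{ij}+r_je^{-w_{ij}/2}=1+c_{ij}. \tag{A.6}$$

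From $g_{ij}\le c_{ij}+w_{ij}/2$ and $g_{ij}\le1+c_{ij}$ we obtain

$$\sum_jg_{ij}\le\frac1q,\qquad\sum_jg_{ij}w_{ij}\le\frac1q,\qquad\sum_ig_{ij}w_{ij}\le\frac1q. \tag{A.7}$$

For a finite multiset $\xi$ of rows, with multiplicities $\xi_i$, put $d_j(\xi)=\sum_{s\in\xi}w_{sj}$ and

$$b_j(\xi)=1-r_j+\sum_{s\in\xi}g_{sj}\exp\{\rho_j-\tfrac12d_j(\xi-s)\},\qquad \Lambda_{ij}(\xi)=\xi_i\,w_{ij}\,b_j(\xi).$$

Sums over $\xi$ count multiplicities. The exponential factor keeps a column from receiving a large weight when it is already heavily used by other selected rows.

Let $\Lambda_+$ be the sum of all entries of $\Lambda$. Then $Q_\xi=\Lambda(\xi)/\Lambda_+(\xi)$, extended by zero outside $U$, belongs to $\mathcal Q(K)$. If $\Lambda_+(\xi)=0$, choose any $Q_\xi\in\mathcal Q(K)$. Now let the $\xi_i$ be independent Poisson variables with mean $q$, and put $M^U=\mathbb E\,Q_\xi^n$.

We use the Mecke formula ([16], Theorem 4.4). For $f\ge0$, and with the left-hand sum taken over ordered tuples of distinct points of $\xi$, it states

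$$\mathbb E\sum_{(s_1,\dots,s_k)}f(s_1,\dots,s_k;\xi)=q^k\sum_{s_1,\dots,s_k}\mathbb Ef(s_1,\dots,s_k;\xi+s_1+\dots+s_k).$$

Distinct points may lie in the same row, and the right-hand sum runs over all tuples of rows. For unequal Poisson means, $q^k$ is replaced by the product of the means.

Since $\mathbb E\exp\{-d_j(\xi)/2\}=e^{-\rho_j}$, the formula and (A.6) give

$$\mathbb E\Lambda_{ij}(\xi)=W_{ij}\,\mathbb Eb_j(\xi+i)=T_{ij}.$$

In particular $\mathbb E\Lambda_+(\xi)=T_+:=m(1-\tau)$.

*Step 2: stability of the total mass.* Let $\xi'$ have independent Poisson multiplicities with means $q_i'\le q$, where $\sum_i(q-q_i')\le n/2$. Let $B$ be a fixed multiset of at most $2n$ rows. We claim that

$$\mathbb E\Lambda_+(\xi'+B)\le T_++13n/q. \tag{A.8}$$

The function $f_{sj}(v)=(w_{sj}+v)e^{-v/2}$ on $v\ge0$ is bounded by $w_{sj}+1$ and has Lipschitz constant $1+w_{sj}/2$. For any multiset $\zeta$,

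$$\Lambda_+(\zeta)=\sum_j(1-r_j)\,d_j(\zeta)+\sum_{s\in\zeta}\sum_je^{\rho_j}g_{sj}\,f_{sj}(d_j(\zeta-s)).$$

Take $\zeta=\xi'+B$. By (A.7), each point of $B$ contributes at most $2\sqrt e/q$ to the double sum. By the Mecke formula, all other terms together have expectation at most $\mathbb E\sum_j\Phi_j(d_j(\xi'+B))$, where

$$\Phi_j(v)=(1-r_j)v+qe^{\rho_j}\sum_sg_{sj}f_{sj}(v).$$

The same formula gives $T_+=\mathbb E\sum_j\Phi_j(d_j(\xi))$. By (A.6) and (A.7), $\Phi_j$ has Lipschitz constant at most $1-r_j+\sqrt e\,(r_j+\frac12)\le\frac32\sqrt e$.

Couple $\xi'$ and $\xi$ so that $\xi'\le\xi$. Since the row sums of $w$ are at most $1/q$,

$$\mathbb E\sum_j|d_j(\xi'+B)-d_j(\xi)|\le\frac{2n+n/2}q .$$

The excess over $T_+$ is thus at most $(4+\frac{15}4)\sqrt e\,n/q\le13n/q$, which proves (A.8).

*Step 3: a lower bound for $M^U$.* Fix cells $\omega_l=(i_l,j_l)$, $l=1,\dots,n$, in distinct rows and columns, and put $B^0=\{i_1,\dots,i_n\}$. The Mecke formula gives

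$$M^U(\omega_1,\dots,\omega_n)\ge\prod_lW_{\omega_l}\cdot\mathbb E\Big[\Lambda_+(\xi+B^0)^{-n}\prod_lb_{j_l}(\xi+B^0)\Big], \tag{A.9}$$

where the integrand is zero if the product of the $b_{j_l}$ vanishes.

We expand this product. All its terms are nonnegative, so we may keep only those in which the $l$th factor contributes one of the following:

- its constant $1-r_{j_l}$, which we denote by $\chi_l=0$;
- the term of the added point $i_l$, denoted by $\chi_l=*$;
- the term of a point of $\xi$ in some row $s$, denoted by $\chi_l=s$, where different factors use different points.

Attach to these choices the weights

$$\lambda_l(0)=1-r_{j_l},\qquad\lambda_l(*)=g_{i_lj_l},\qquad\lambda_l(s)=q\,g_{sj_l}\exp(-w_{i_lj_l}/2).$$

By (A.6) they sum to $1+c_{\omega_l}$.

Let $B_l$ consist of $i_l$, together with $\chi_l$ if $\chi_l$ is a row. Put $B=\sum_lB_l$ and $J=\{l:\chi_l\ne0\}$. By the Mecke formula, the expectation in (A.9) is at least

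$$\sum_\chi\ \prod_l\lambda_l(\chi_l)\cdot\exp\Big\{-\frac12\sum_{l\in J}d_{j_l}(B-B_l)\Big\}\cdot E_\chi ,$$

where the sum runs over the $\chi$ of positive weight and

$$E_\chi=\mathbb E\Big[\Lambda_+(\xi+B)^{-n}\prod_{l\in J}\exp\{\rho_{j_l}-\tfrac12d_{j_l}(\xi)\}\Big].$$

The product in $E_\chi$ tilts $\xi$ into a Poisson multiset $\xi'$ with means $q_i'=q\exp(-\frac12\sum_{l\in J}w_{ij_l})$. More precisely,

$$E_\chi=\exp\Big\{\sum_{l\in J}\rho_{j_l}-\sum_i(q-q_i')\Big\}\cdot\mathbb E\,\Lambda_+(\xi'+B)^{-n}.$$

The inequality $1-\prod x_l\le\sum(1-x_l)$ for $x_l\in[0,1]$ shows that $\sum_i(q-q_i')\le\sum_{l\in J}\rho_{j_l}\le n/2$. So the first factor is at least 1, and (A.8) applies to the second. Jensen's inequality and $qT_+\ge\tau m/4$ yield

$$E_\chi\ge(T_++13n/q)^{-n}\ge T_+^{-n}\exp\{-52n^2/(\tau m)\}.$$

We apply Jensen's inequality once more, now to the sum over $\chi$ with the probabilities $\prod_l\lambda_l(\chi_l)/(1+c_{\omega_l})$. Under them, $\chi_k=s$ has probability at most $q\,g_{sj_k}$. Since $T/T_+=S^U/m$, we arrive at

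$$\log M^U(\omega_1,\dots,\omega_n)\ge\sum_l\log\frac{S^U(\omega_l)}m-\frac{52n^2}{\tau m}-\frac12\sum_{k\ne l}\Big[w_{i_kj_l}+q\sum_sg_{sj_k}w_{sj_l}\Big].$$

*Step 4: averaging over the order.* For $k\ne l$, the pair $(\omega_k,\omega_l)$ is uniform on the $m(m-1)$ ordered pairs of distinct cells of the matching. Summed over these pairs, each of the two terms in the bracket is at most $m/q$. For the second term this follows from (A.6) and $r_j\le1$. Hence the last sum, including its factor $\frac12$, has expectation at most

$$\frac{n(n-1)}{q(m-1)}\le\frac{2n^2}{\tau m}.$$

For $n=1$ the sum is empty. This proves the lemma. $\square$

**A.4. Proof of Theorem 1.** Let $n\le N_0\le N$. Choose $m$ uniformly from $\{N_0,\dots,N\}$, generate $U_m$ under $\Gamma_L$, and let $M$ be the average of the mixtures $M^{U_m}$. Then $M$ is a null mixture, and $\Gamma_L^{(n)}$ is the corresponding average of the distributions $\Gamma^{(n)}_{L_{U_m}}$. Joint convexity of the Kullback–Leibler information and Lemma A.4 give

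$$I(\Gamma_L^{(n)}\mid M)\le\frac1{N-N_0+1}\sum_{m=N_0}^N\Big[D_m+\frac{54n^2}{\tau m}\Big].$$

We insert Lemma A.3 and use $\sum_{m=N_0}^N1/m\le1+\log(N/N_0)$ and $4\le2/\tau$. The result is

$$I(\Gamma_L^{(n)}\mid M)\le\frac n{N-N_0+1}\Big[I(\gamma_L\mid\gamma_K)+2N\eta(\tau)+\frac{56n}\tau\Big(1+\log\frac N{N_0}\Big)\Big]. \tag{A.10}$$

Put $\ell=\log(eN/n)$.

For (a) take $N_0=n$ and $\tau=(n/N)^{1/2}\le\frac12$. The last two terms in the bracket total at most $58\,\ell\sqrt{nN}$, and $N-n\ge3N/4$. This gives (a).

For (b) take $L=K$, $N_0=\lceil N/2\rceil$ and $\tau=(n/(N\ell))^{1/2}\le\frac12$. Since $\log\ell\le\ell-1$, we have $\log(e/\tau)\le\ell$. The bracket is then at most $[2+56(1+\log2)]\sqrt{nN\ell}\le100\sqrt{nN\ell}$, and $N-N_0+1\ge N/2$. This gives (b). $\square$

**A.5. Proof of the results in Sections 4 and 5.** Fix the margins and define $K$ and $L$ by (2.2). A distribution $(a_iK_{ij}b_j)$ in $\mathcal Q(K)$ induces on $\Omega$ a distribution of the form (2.1), with $a=\sum_ia_i\delta_{x_i}$ and $b=\sum_jb_j\delta_{y_j}$. Consequently every null mixture satisfies

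$$M\mathcal E\le1,\qquad M\varphi\le\alpha_0 \tag{A.11}$$

for every e-variable $\mathcal E$ and every test $\varphi$ of level $\alpha_0$.

PROOF OF THEOREM 2. For a sample of size $n$, consider the ratio $\gamma_L/\gamma_K$ at the observed matching, taken as zero if $\operatorname{per}L=0$. By (2.3) it is an e-variable, and its expected logarithm under $P$ is $C_n$. The negative part of this logarithm is integrable, since the reciprocal of the ratio has expectation at most 1. Hence $C_n\le A_n$.

For the upper bound we may assume, by monotone convergence, that $\mathcal E$ is bounded. For any margins of size $N$ with $\operatorname{per}L>0$, take $M$ from Theorem 1(a). Jensen's inequality and (A.11) give

$$\Gamma_L^{(n)}\log\mathcal E\le I(\Gamma_L^{(n)}\mid M)+\log M\mathcal E\le\frac n{N-n}I(\gamma_L\mid\gamma_K)+80\frac{n^{3/2}}{N^{1/2}}\log\frac{eN}n .$$

The two outer expressions do not involve $M$. Taking their expectations and using (2.3) proves (1.1). $\square$

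PROOF OF THEOREM 3. For given margins take $M$ from Theorem 1(b). Put $\beta=\Gamma_K^{(n)}\varphi$ and $\beta'=M\varphi\le\alpha_0$. By data processing,

$$\beta\log\frac\beta{\beta'}+(1-\beta)\log\frac{1-\beta}{1-\beta'}\le\varepsilon. \tag{A.12}$$

The left-hand side is at least $2(\beta-\beta')^2$, by Pinsker's inequality. It is also at least $\beta\log(1/\alpha_0)-\log2$. This proves (a).

The test $\min(1,\alpha/\alpha_1)\,\varphi$ therefore has conditional level $\alpha$. The exact conditional test is at least as powerful, which proves (b). $\square$

PROOF OF COROLLARY 2. The bound $\varepsilon(n,N)$ decreases in $N$. For $N\ge c\,n^3\log(en)$ with $c\ge4$, its square is at most $200^2(3+\log c)/c$. The loss of power in Theorem 3(b) is at most $\sqrt{\varepsilon/2}/\alpha$, and (a) follows for large $c$.

For $N\ge Rn$ and $\alpha_0=e^{-rn}$ we have

$$\alpha_1\le\frac{200}r\Big(\frac{\log(eR)}R\Big)^{1/2}+\frac{\log2}{rn},$$

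which is at most $\alpha$ for large $R$. This proves (b). $\square$

PROOF OF THE EXTENSION TO CONTINUOUS MARGINALS. Let $f$ be $\varphi$ or a bounded $\mathcal E$. For almost all margins, every $n$-tuple of cells in distinct rows and columns is a Lebesgue point of $f$. Given $Q\in\mathcal Q(K)$, spread the masses $a_i$ and $b_j$ uniformly over small balls about $x_i$ and $y_j$, and normalize. This gives a null distribution with a Lebesgue density.

Let the radius tend to zero. Continuity of $\psi$ and $f\ge0$ show that (A.11) holds for the function which equals $f$ on these tuples and zero on all others. Both $\Gamma_K^{(n)}$ and $\Gamma_L^{(n)}$ are carried by these tuples, so the proofs above apply unchanged. $\square$

**A.6. Proof of Theorem 4.** Put $w=1/(2N)$. Up to a constant factor, $\exp\psi_{\theta_0}$ equals 1 on the diagonal and $w$ elsewhere.

*The level of $\varphi_n$.* Let $Q$ be a null distribution, with diagonal probabilities $q_x=a_xb_x$ and off-diagonal probabilities $w\,a_xb_y$. Put $s=\sum_xq_x$ and $u=\sum_x\sqrt{q_x}$. The Cauchy–Schwarz inequality gives

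$$1-s=w\Big[\sum_xa_x\sum_yb_y-s\Big]\ge w(u^2-1). \tag{A.13}$$

The rejection probability $Q^k\varphi_k$ is nonincreasing in $k$. A Poisson variable with mean $n$ is at most $n$ with probability at least $\frac12$. Randomizing the sample size therefore gives

$$Q^n\varphi_n\le2e^{-n}\prod_x(1+nq_x)=2e^{-\Xi},\qquad \Xi=n(1-s)+\sum_x[nq_x-\log(1+nq_x)].$$

Put $t=\sqrt{nw}\le1$. For all $v\ge0$,

$$v-\log(1+v)\ge\frac{v^2}{2(1+v)}\ge\frac t4\big(v-\sqrt{tv}\big),$$

as is seen by treating $v\ge t$ and $v<t$ separately.

If $1-s\ge t/16$, then $\Xi\ge nt/16$. Otherwise $s\ge15/16$, and (A.13) gives $u^2\le1+n/(16t)$. Since $n\ge2$, this implies $tn\,u^2\le9n^2/16$, and hence

$$\Xi\ge\frac t4\big(ns-\sqrt{tn}\,u\big)\ge\frac{3nt}{64}.$$

In both cases $\Xi\ge3n^{3/2}/(64\sqrt{2N})\ge\lambda$. So $\varphi_n$ has level $2e^{-\lambda}$, for every $V$.

*Conditional inference.* First let $P$ be uniform on the diagonal. Except on an event of probability at most $N^2/V$, the $N$ observations occupy different cells. Then $\varphi_n$ rejects, and $\gamma_L$ is concentrated on the observed matching. Its null probability is $1/\operatorname{per}K$, where $K$ has diagonal entries 1 and all other entries $w$. Sorting permutations by the number of points they move gives

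$$\operatorname{per}K\le1+\sum_{k\ge2}(Nw)^k=\frac32. \tag{A.14}$$

For such margins we thus have $\Gamma_L\le\frac32\Gamma_K$. By (2.3), a test of conditional level $\alpha$ has power at most $\frac32\alpha+N^2/V$.

For all other margins $I(\gamma_L\mid\gamma_K)\le\log N!$, because the matchings charged by $\gamma_L$ have the largest possible weight under $K$. Hence

$$C_N\le\log\tfrac32+(N^2/V)\log N!\,.$$

Choose $V$ large. As $\theta_1\to\infty$, the distribution with log-odds ratio function $\psi_{\theta_1}$ and uniform marginals converges to the uniform distribution on the diagonal. In a finite table $C_N$ is continuous in $P$, and the power of a test is continuous in $P$ uniformly over all tests. Thus (b) holds for large finite $\theta_1$, and the power of $\varphi_n$ can be made arbitrarily close to 1.

*The remaining bounds.* The statistic $\mathcal E=\frac12+\frac14e^\lambda\varphi_n$ is an e-variable, and

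$$P^n\log\mathcal E\ge(\lambda-\log2)\,P^n\varphi_n-\log2 .$$

This is at least $\lambda-2$ when the power is close enough to 1, which completes (a).

Finally take $V=N$. By (A.14) we have $\Gamma_K^{(n)}\varphi_n\ge\frac23$, whereas $M\varphi_n\le2e^{-\lambda}$ for every null mixture. We may assume $\lambda>\log2$, since otherwise the last assertion is trivial. The data processing argument used for (A.12) then gives

$$I(\Gamma_K^{(n)}\mid M)\ge\tfrac23(\lambda-\log2)-\log2\ge\tfrac23\lambda-2. \qquad\square$$

## REFERENCES

[1] AGRESTI, A. (1992). A survey of exact inference for contingency tables. *Statist. Sci.* **7** 131–153.

[2] BARBER, R. F., CANDÈS, E. J., RAMDAS, A. and TIBSHIRANI, R. J. (2023). De Finetti's theorem and related results for infinite weighted exchangeable sequences. arXiv:2304.03927.

[3] BARNARD, G. A. (1947). Significance tests for $2\times2$ tables. *Biometrika* **34** 123–138.

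[4] BARNDORFF-NIELSEN, O. (1978). *Information and Exponential Families in Statistical Theory.* Wiley, Chichester.

[5] BERTA, M., GAVALAKIS, L. and KONTOYIANNIS, I. (2023). A third information-theoretic approach to finite de Finetti theorems. arXiv:2304.05360.

[6] DIACONIS, P. and FREEDMAN, D. (1980). Finite exchangeable sequences. *Ann. Probab.* **8** 745–764.

[7] DONG, D. and JAIN, V. (2026). A deterministic $(1+\varepsilon)^n$ approximation for the permanent of a nonnegative matrix. arXiv:2609.11049.

[8] FISHER, R. A. (1935). The logic of inductive inference. *J. Roy. Statist. Soc.* **98** 39–82.

[9] GRÜNWALD, P., DE HEIDE, R. and KOOLEN, W. (2024). Safe testing. *J. R. Stat. Soc. Ser. B* **86** 1091–1128.

[10] GURVITS, L. (2008). Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: One theorem for all. *Electron. J. Combin.* **15** R66.

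[11] HAO, Y. and GRÜNWALD, P. (2024). E-values for exponential families: The general case. arXiv:2409.11134.

[12] HEILMANN, O. J. and LIEB, E. H. (1972). Theory of monomer-dimer systems. *Comm. Math. Phys.* **25** 190–232.

[13] JERRUM, M., SINCLAIR, A. and VIGODA, E. (2004). A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. *J. ACM* **51** 671–697.

[14] KUDRIA, S., LUO, J. and MAJID, M. (2026). Subexponential approximation of the permanent in deterministic polynomial time. arXiv:2609.10516.

[15] LARSSON, M., RAMDAS, A. and RUF, J. (2024). The numeraire e-variable and reverse information projection. arXiv:2402.18810.

[16] LAST, G. and PENROSE, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press, Cambridge.

[17] LEHMANN, E. L. and ROMANO, J. P. (2005). *Testing Statistical Hypotheses*, 3rd ed. Springer, New York.

[18] NEYMAN, J. and SCOTT, E. L. (1948). Consistent estimates based on partially consistent observations. *Econometrica* **16** 1–32.

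[19] OSIUS, G. (2009). Asymptotic inference for semiparametric association models. *Ann. Statist.* **37** 459–489.

[20] PLACKETT, R. L. (1977). The marginal totals of a $2\times2$ table. *Biometrika* **64** 37–42.

[21] PRENTICE, R. L. and PYKE, R. (1979). Logistic disease incidence models and case-control studies. *Biometrika* **66** 403–411.

[22] SCHERVISH, M. J., KADANE, J. B., SEIDENFELD, T. and STERN, R. B. (2025). Information lost by conditioning on the random margins in a two-by-two table. Manuscript, Carnegie Mellon Univ.

[23] SEI, T. and YANO, K. (2022). Minimum information dependence modeling. arXiv:2206.06792.

[24] TANG, W. (2023). Finite and infinite weighted exchangeable sequences. arXiv:2306.11584.

[25] TANNER, M. A. and YOUNG, M. A. (1985). Modeling agreement among raters. *J. Amer. Statist. Assoc.* **80** 175–180.

[26] WANG, Y., ARNOLD, S., GIUFFRIDA, F., GRÜNWALD, P. and DICKHAUS, T. (2026). E-values for contingency tables revisited. arXiv:2612.04056.

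[27] YATES, F. (1984). Tests of significance for $2\times2$ contingency tables. *J. Roy. Statist. Soc. Ser. A* **147** 426–463.
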